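\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\PP{{\bf P}}
\def\Sg{\Sigma}
\def\Om{\Omega}
\def\var{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\ib{\bar\imath}
\def\Hc{\mathcal H_b^{s,c}(2n)}
\def\Jb{\tilde{\mathcal J}_b(\Sg)}
\def\diag{{\rm diag}}
\def\hb{\hfill$\square$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{A short proof of the multiplicity of brake orbits on compact convex
symmetric reversible hypersurfaces in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sg\subset\R^{2n}$, $n\ge2$, be a $C^2$ compact convex hypersurface with
non-vanishing Gaussian curvature, invariant under $-I_{2n}$ and under
$N=\diag(-I_n,I_n)$. Zhang and Liu proved that $\Sg$ carries at least
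$\left[\frac{n+1}{2}\right]+1$ geometrically distinct brake orbits, and later
raised this bound to $n$. We give a short self-contained proof of the bound $n$,
and hence of both theorems. It uses only the Morse indices of one quadratic form
under two kinds of boundary conditions. The central index estimate, previously
obtained from normal forms of symplectic matrices, is proved by adding a constant
to a test function.
\end{abstract}

\noindent{\bf Key words:} Brake orbit, Morse index, Bott formula, Clarke duality,
Convex symmetric

\section{Introduction}

Consider a potential $V\in C^2(\R^n,\R)$ and an energy $h$ for which the well
$\Om=\{V<h\}$ is bounded and connected. A {\it brake orbit} in $\Om$ is a
nonconstant solution of
\begin{equation}\label{second}
\ddot q+V'(q)=0,\qquad \tfrac12|\dot q|^2+V(q)=h,\qquad
\dot q(0)=\dot q(\tau/2)=0
\end{equation}
for some $\tau>0$. It oscillates between two points of $\partial\Om$. We write
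$\tilde{\mathcal O}(\Om)$ for the set of images $q(\R)$ of such solutions.

To pass to phase space, put
$$J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix},\qquad
N=\begin{pmatrix}-I_n&0\\0&I_n\end{pmatrix},\qquad
L_0=\ker(N-I_{2n})=\{0\}\times\R^n .$$
Let $\Sg\subset\R^{2n}$ be a compact regular level set of a function $H$ which is
$C^2$ near $\Sg$ and satisfies $H(Nx)=H(x)$. A {\it closed characteristic}
$(\tau,x)$ on $\Sg$ is a solution of
\begin{equation}\label{ham}
\dot x=JH'(x),\qquad x(t)\in\Sg,
\end{equation}
with period $\tau>0$. It is a {\it brake orbit} if in addition
\begin{equation}\label{rev}
x(-t)=Nx(t),\qquad t\in\R .
\end{equation}
Orbits with different images are {\it geometrically distinct}. The sets of images
of closed characteristics and of brake orbits are denoted by
$\tilde{\mathcal J}(\Sg)$ and $\Jb$. They do not depend on the choice of $H$.
Problem (\ref{second}) is the case $H(p,q)=\frac12|p|^2+V(q)$.

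In 1948 Seifert \cite{Se} found one brake orbit in an analytic well homeomorphic
to a ball, and raised the question whether there are $n$. Rabinowitz \cite{Ra}
obtained one on every reversible star-shaped hypersurface. Szulkin \cite{Sz} and
Ambrosetti, Benci and Long \cite{ABL} obtained $n$ under pinching conditions. For
natural Hamiltonians, an approach through orthogonal geodesic chords is given by
Giamb\`o, Giannoni and Piccione \cite{GGP}. We are concerned with the following
class, for which we keep the notation of \cite{ZL}.

\head{Definition 1.1.} {\it $\Hc$ is the set of $C^2$ compact hypersurfaces
$\Sg\subset\R^{2n}$ which bound a convex set, have non-vanishing Gaussian
curvature, and satisfy $N\Sg=\Sg=-\Sg$. An orbit $x$ on such a $\Sg$ is
symmetric if $x(\R)=-x(\R)$.}

\medskip
For $\Sg\in\Hc$ with $n\ge2$, Long, Zhang and Zhu \cite{LZZ} found two brake
orbits, and Liu and Zhang \cite{LiZ1} found $\left[\frac n2\right]+1$. The main
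theorem of Zhang and Liu \cite{ZL} gives $\left[\frac{n+1}2\right]+1$, and the
same authors reached $n$ in \cite{LiZ2}. These last two proofs rest on the
Maslov-type indices $i_{L_0}$, $i_{L_1}$ and $i_\omega$, on splitting numbers, and
on two common index jump theorems. Their hardest step, Theorem 3.1 of \cite{ZL} or
Theorem 1.3 of \cite{LiZ2}, is an index inequality proved by a long analysis of
normal forms of symplectic matrices. More recently, Floer theory has been applied
to real dynamically convex hypersurfaces; see \cite{KKK,LX} for the nondegenerate
case. For smooth hypersurfaces of that kind, Gao and Li use filtered wrapped Floer
homology, Seidel--Smith localization and the common index jump theorem. They
obtain $n$ brake orbits under central symmetry \cite{GL1}, and three without it
when $n\ge3$ \cite{GL2}.

Throughout, $\N$ is the set of positive integers, $[a]$ is the integer part of
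$a$, and $^\#S$ is the cardinality of $S$. The Euclidean and Hermitian products
are both written $\<\cdot,\cdot\>$, and the $L^2$ product is written
$(\cdot,\cdot)$.

Our purpose is to give an elementary proof of the following statements. They are
due to Liu and Zhang \cite{LiZ2}, and they contain the three main statements of
\cite{ZL}.

\head{Theorem 1.1.} {\it If $n\ge2$ and $\Sg\in\Hc$, then}
$$^\#\Jb\ \ge\ n\ \ge\ \left[\frac{n+1}{2}\right]+1 .$$

\head{Corollary 1.1.} {\it Let $n\ge 2$, and let $V\in C^2(\R^n,\R)$ be even, with
$V(0)=0$ and $V''(q)$ positive definite for $q\ne0$. Then
$^\#\tilde{\mathcal O}(\{V<h\})\ge n$ for every $h>0$.}

\head{Theorem 1.2.} {\it If $n\ge2$, $\Sg\in\Hc$ and
$^\#\tilde{\mathcal J}(\Sg)=n$, then every closed characteristic on $\Sg$ is a time
translate of a symmetric brake orbit.}

\head{Remark 1.1.} The overall plan is that of Long and Zhu \cite{LoZ} and Liu,
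Long and Zhu \cite{LLZ}, as adapted to brake orbits in \cite{LZZ,LiZ1}: one
confronts minimax critical points with a common jump of the indices, and counts
asymmetric orbits in pairs. The dual functional is Clarke's \cite{Cl}. Its index
form and its finite-dimensional reduction come from Ekeland \cite{Ek} and Ekeland
and Hofer \cite{EH}. Lemma 2.3 is a version of the formula of Bott \cite{Bo}, whose
brake orbit form is in \cite{LiZ1}; see also \cite{HPY}.

The simplification comes from applying Bott's decomposition with the period of
$H''(x(t))$, which for a symmetric orbit is half the period of $x$. The width of the
index jump is then controlled by the two end values of a single step function, and
Lemma 2.2 bounds each of them in a few lines. Maslov-type indices, the second
Lagrangian $L_1$, splitting numbers and normal forms are not needed. Apart from
basic functional and convex analysis, we quote only Dirichlet's approximation
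theorem and two textbook facts of finite-dimensional Morse theory, which are stated
in the proof of Lemma 3.1.

\head{Example 1.1.} The bound $n$ is sharp. If $a_1,\dots,a_n>0$ have pairwise
irrational ratios, the only closed characteristics on the ellipsoid
$\sum_k a_k(p_k^2+q_k^2)=1$ are its $n$ coordinate circles.

\section{Index theory of $(i_B,\ib_B)$ and of the Bott function $b_B$}

Each Hermitian form $Q$ below is the sum of a coercive form and a compact form on a
Hilbert space. Its Morse index $m^-(Q)$ and nullity $m^0(Q)$ are therefore finite.
The numbers $m^-$ and $m^-+m^0$ are the largest dimensions of subspaces on which
$Q$ is negative definite and negative semidefinite, respectively. Both are additive
over $Q$-orthogonal sums, and neither increases on restriction to a subspace.

For $P>0$, let $\mathcal B_P$ be the set of continuous maps $B$ from $\R$ to the
positive definite real symmetric $2n\times2n$ matrices such that
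$$B(t+P)=B(t),\qquad B(-t)=NB(t)N .$$
Fix $B\in\mathcal B_P$ and let $L=\{0\}\times\C^n$. For $T>0$ and $\theta\in\R$
put
\begin{align*}
Q_T(y)&=\int_0^T\big(\<B(t)^{-1}J\dot y,J\dot y\>+\<J\dot y,y\>\big)\,dt,\\
Y_T&=\{y\in W^{1,2}([0,T],\C^{2n})\mid y(0),\,y(T)\in L\},\\
X_\theta&=\{y\in W^{1,2}_{\rm loc}(\R,\C^{2n})\mid
 y(t+P)=e^{\sqrt{-1}\pi\theta}y(t)\}.
\end{align*}
For $Q_T$ on $Y_T$ and for $Q_P$ on $X_\theta$, integration by parts produces no
boundary term. So these forms are Hermitian, with polarization
\begin{equation}\label{polar}
Q(y,z)=\int\<B^{-1}J\dot y+y,\,J\dot z\>\,dt .
\end{equation}
In particular the constants $L\subset Y_T$ lie in the kernel of $Q_T$, and $Q_T$
descends to $Y_T/L$.

\head{Definition 2.1.} For $T>0$ and $0<\theta<1$ set
$$i_B(T)=m^-(Q_T|_{Y_T/L}),\qquad \ib_B(T)=(m^-+m^0)(Q_T|_{Y_T/L}),\qquad
b_B(\theta)=m^-(Q_P|_{X_\theta}).$$
Let $Z_B$ be the set of $\theta\in(0,1)$ for which $Q_P|_{X_\theta}$ has nonzero
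kernel.

\head{Remark 2.1.} The translate $B(\cdot+P/2)$ also belongs to $\mathcal B_P$. It
has the same $b_B$ and $Z_B$, because the integrand of $Q_P(y)$ is $P$-periodic for
$y\in X_\theta$.

\head{Lemma 2.1.} {\it The functions $i_B$ and $\ib_B$ are nondecreasing. The set
$Z_B$ is finite, and $b_B$ is locally constant on $(0,1)\setminus Z_B$.}

\medskip
{\bf Proof.} For $T<T'$, extension by the constant $y(T)$ embeds $Y_T/L$ in
$Y_{T'}/L$ and preserves the form. This gives the first assertion.

Let $0<\theta<1$. As $z$ ranges over $X_\theta$, its derivative ranges over all of
$L^2([0,P],\C^{2n})$. By (\ref{polar}), an element $y$ of the kernel therefore
solves $\dot y=JB(t)y$. So for $\theta\in Z_B$ the number $e^{\sqrt{-1}\pi\theta}$
is one of the finitely many Floquet multipliers of this system. Finally,
multiplication by $e^{\sqrt{-1}\pi\theta t/P}$ identifies the forms
$Q_P|_{X_\theta}$ with a norm-continuous family on $X_0$. The Morse index of this
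family is locally constant where the kernel is zero. \hb

The next lemma replaces the normal form analysis of \cite{ZL,LiZ2}.

\head{Lemma 2.2.} {\it The one-sided limits of $b_B$ at $0$ and $1$ satisfy}
$$b_B(0^+)\ge n,\qquad b_B(1^-)\ge\ib_B(P).$$

{\bf Proof.} Let $\lambda=\pi\theta/P$. The functions $y=e^{\sqrt{-1}\lambda t}a$
with $Ja=\sqrt{-1}\,a$ form an $n$-dimensional subspace of $X_\theta$. They satisfy
$J\dot y=-\lambda y$, so
$$Q_P(y)=\lambda^2\int_0^P\<B^{-1}a,a\>\,dt-\lambda P|a|^2 .$$
This is negative definite for small $\theta>0$, which proves the first inequality.

Now let $\theta\in(0,1)\setminus Z_B$ and $\omega=e^{\sqrt{-1}\pi\theta}$. For
$y\in Y_P$, the function
$$z=y+\frac{y(P)-\omega y(0)}{\omega-1}$$
satisfies $z(P)=\omega z(0)$, so it extends to an element of $X_\theta$. The added
constant lies in $L$. Hence $Q_P(z)=Q_P(y)$, and $y\mapsto z$ embeds $Y_P/L$ in
$X_\theta$. Thus $\ib_B(P)\le(m^-+m^0)(Q_P|_{X_\theta})=b_B(\theta)$. \hb

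\head{Lemma 2.3.} {\it For $\mu\in\frac12\N$ let
$s_B(\mu)=\sum_{k\in\N,\ k<\mu}b_B(k/\mu)$. Then
\begin{equation}\label{bott1}
i_B(\mu P)\ge s_B(\mu).
\end{equation}
If $\mu\in\N$ and none of the points $k/\mu$ lies in $Z_B$, then}
\begin{equation}\label{bott2}
\ib_B(\mu P)=\ib_B(P)+s_B(\mu).
\end{equation}

{\bf Proof.} Let $X$ be the space of $2\mu P$-periodic functions in
$W^{1,2}_{\rm loc}(\R,\C^{2n})$, with the form $Q_{2\mu P}$. Translation by $P$
preserves this form and has order $2\mu$. So $X$ is the $Q_{2\mu P}$-orthogonal sum
of the eigenspaces $X_{k/\mu}$, where $k\in\Z$ and $-\mu<k\le\mu$. On each of them
$Q_{2\mu P}=2\mu Q_P$.

Define $(\rho y)(t)=Ny(-t)$, and use the superscript $\rho$ for fixed subspaces.
Since $NJ=-JN$ and $B(-t)=NB(t)N$, the integrand of the form for $\rho y$ at $t$
equals that for $y$ at $-t$. Hence $\rho$ preserves $Q_{2\mu P}$. Restriction to
$[0,\mu P]$ identifies $X^\rho$ with $Y_{\mu P}$, and $Q_{2\mu P}=2Q_{\mu P}$ there.
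As $\rho X_\theta=X_{-\theta}$, we get an orthogonal decomposition
$$Y_{\mu P}/L\ \cong\ (X_0^\rho/L)\ \oplus\ X_1^\rho\ \oplus
\bigoplus_{0<k<\mu}\{y+\rho y\mid y\in X_{k/\mu}\},$$
in which $X_1^\rho$ is present only for $\mu\in\N$. On the summand indexed by $k$
we have $Q_{\mu P}(y+\rho y)=2\mu Q_P(y)$. This proves (\ref{bott1}).

On the first two summands $Q_{\mu P}=\mu Q_P$. Their contribution to $m^-+m^0$ is
thus the same for all $\mu\in\N$, and the case $\mu=1$ shows that it is $\ib_B(P)$.
This proves (\ref{bott2}). \hb

\section{Proofs of Theorems 1.1 and 1.2}

We begin with an index jump of width $n$ common to finitely many linear systems.
The use of simultaneous approximation for this purpose goes back to \cite{LoZ}.

\head{Theorem 3.1.} {\it Let $B_j\in\mathcal B_{P_j}$ for $1\le j\le r$. There are
integers $R\ge n$ and $m_1,\dots,m_r\ge2$ such that, for each $j$ and for both
$B=B_j$ and $B=B_j(\cdot+P_j/2)$,}
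\begin{equation}\label{jump}
\ib_B\big((m_j-1)P_j\big)\le R-n,\qquad i_B\big((m_j+\tfrac12)P_j\big)\ge R .
\end{equation}

{\bf Proof.} We suppress $j$ from the notation. By Remark 2.1, the data $b=b_B$,
$Z=Z_B$ and $s=s_B$ are the same for the two choices of $B$. Let $A=Z\cup\{1\}$. By
Lemma 2.1 there are integers $d_\alpha$, $\alpha\in A$, with
$$b(\theta)=\sum_{\alpha\in A,\ \alpha>\theta}d_\alpha\qquad
\text{for }\theta\in(0,1)\setminus Z .$$
Then $b(0^+)=\sum d_\alpha$ and $b(1^-)=d_1$. The mean
$\hat b=\int_0^1b=\sum d_\alpha\alpha$ is positive, since $b\ge0$ and
$b(0^+)\ge n$. If $\mu\in\frac12\N$ and $\mu\alpha\notin\Z$ for all $\alpha\in Z$,
then no point $k/\mu$ lies in $Z$, and
\begin{equation}\label{count}
s(\mu)=\sum_{\alpha\in A}d_\alpha\cdot{}^\#\{k\in\N\mid k<\mu\alpha\}.
\end{equation}

Fix $\var>0$ so small that, for every $j$,
$$\var\sum_{\alpha\in A}|d_\alpha|<1,\qquad 4\var<\alpha\quad(\alpha\in A),\qquad
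2\var<1-\alpha\quad(\alpha\in Z).$$
By Dirichlet's theorem there are arbitrarily large $R\in\N$ such that, for all $j$
and all $\alpha\in A$, the number $R\alpha/\hat b$ is at distance less than $\var$
from an integer $l_\alpha$. Put $m=l_1$, and take $R\ge n$ so large that $m\ge2$
for every $j$. Since $\sum d_\alpha R\alpha/\hat b=R$, the integer
$\sum d_\alpha l_\alpha$ differs from $R$ by less than $1$. Hence
$$\sum_{\alpha\in A}d_\alpha l_\alpha=R .$$
Also $|m\alpha-l_\alpha|<2\var$, so that
$$l_\alpha<(m+\tfrac12)\alpha<l_\alpha+1\quad(\alpha\in A),\qquad
l_\alpha-1<(m-1)\alpha<l_\alpha\quad(\alpha\in Z).$$
Thus (\ref{count}) applies to $\mu=m+\frac12$ and to $\mu=m-1$. In the first case
the cardinality in (\ref{count}) is $l_\alpha$. In the second it is $l_\alpha-1$
for $\alpha\in Z$, and $l_1-2$ for $\alpha=1$. Therefore
$$s(m+\tfrac12)=R,\qquad s(m-1)=R-b(0^+)-b(1^-).$$
By (\ref{bott1}) we get $i_B((m+\frac12)P)\ge R$. By (\ref{bott2}) and Lemma 2.2,
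$$\ib_B((m-1)P)=R-b(0^+)-\big(b(1^-)-\ib_B(P)\big)\le R-n .$$
This proves (\ref{jump}). \hb

We next produce orbits with prescribed indices. The topological input is classical
Lusternik--Schnirelmann theory on the projective space $\PP(F)$ of a
finite-dimensional real vector space $F$. We write $m^-(f,z)$ and $m^0(f,z)$ for the
Morse index and nullity of a critical point $z$ of $f$.

\head{Lemma 3.1.} {\it Let $U\subset\PP(F)$ be an open set containing a projective
subspace of dimension $R-1$. Let $f:U\to(0,T_0)$ be a $C^1$ function whose
sublevel sets $f^c=\{f\le c\}$, $c<T_0$, are compact. Suppose that $f$ has finitely
many critical points and is $C^2$ near them. Then there are critical points
$z_1,\dots,z_R$ with $f(z_1)<\dots<f(z_R)$ and}
$$m^-(f,z_k)\le k-1\le m^-(f,z_k)+m^0(f,z_k).$$

{\bf Proof.} We use cohomology with $\Z_2$ coefficients and the following standard
facts, valid for $c<T_0$; see \cite[Chapter I, \S\S3--5]{Ch} and \cite{GM}.

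(a) If $O'$ is a neighborhood of the critical points at level $c$, then for small
$\var>0$ the set $f^{c+\var}\setminus O'$ can be deformed within $U$ into
$f^{c-\var}$.

(b) For small $\var>0$, the group $H^*(f^{c+\var},f^{c-\var})$ is the direct sum of
the critical groups of the critical points $z$ at level $c$. Those of $z$ vanish in
degrees outside $[m^-(f,z),\,m^-(f,z)+m^0(f,z)]$.

Let $a$ generate $H^1(\PP(F))$. For $1\le k\le R$ put
$c_k=\inf\{c\mid a^{k-1}|_{f^c}\ne0\}$. The given projective subspace lies in some
$f^c$ with $c<T_0$, so $\min f\le c_k<T_0$. For small $\var>0$, the class $a^{k-1}$
is nonzero on $f^{c_k+\var}$ and zero on $f^{c_k-\var}$. Hence
$H^{k-1}(f^{c_k+\var},f^{c_k-\var})\ne0$, and (b) gives a critical point $z_k$ at
level $c_k$ with the stated index bounds.

Surround the critical points at level $c_k$ by disjoint open balls with union $O$.
Let $O'$ be the union of smaller concentric closed balls. By (a), $a^{k-1}$
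vanishes on $f^{c_k+\var}\setminus O'$ for small $\var$, while $a$ vanishes on $O$.
So the product $a^k$ vanishes on $f^{c_k+\var}$, and $c_{k+1}>c_k$ for $k<R$. \hb

From now on let $\Sg\in\Hc$, and let $H$ be the square of the norm whose unit
sphere is $\Sg$. Then $H$ is even, $N$-invariant, homogeneous of degree two and
$C^1$. Away from $0$ it is $C^2$, and $H''>0$ by the curvature assumption. The
Legendre transform $G$ of $H$ has the same properties, with
$$G'=(H')^{-1},\qquad G''(H'(x))=H''(x)^{-1}.$$
By homogeneity, $\kappa I\le G''\le\kappa^{-1}I$ on $\R^{2n}\setminus\{0\}$ for some
$\kappa>0$.

A {\it chord} is a pair $(T,x)$, where $T>0$ and $x:\R\to\Sg$ solves (\ref{ham})
with $x(0),x(T)\in L_0$. By uniqueness of solutions, $x(-t)=Nx(t)$ and
$x(T-t)=Nx(T+t)$. So $x$ is a brake orbit of period $2T$, and
$$B_x:=H''(x(\cdot))\in\mathcal B_{2T}.$$
If a brake orbit $x$ has minimal period $\tau$, then
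\begin{equation}\label{real}
x(t)\in L_0\iff x(t)=x(-t)\iff t\in\tfrac\tau2\Z .
\end{equation}
The chords lying on $x(\R)$ are therefore $(T,x)$ and $(T,x(\cdot+\tau/2))$ with
$T\in\frac\tau2\N$.

The following lemma corresponds to Lemma 6.3 of \cite{LiZ1}. We prove it directly.

\head{Lemma 3.2.} {\it Suppose that $\Jb$ is finite, and let $R\in\N$. Then there
are chords $(T_k,y_k)$, $1\le k\le R$, with $T_1<\dots<T_R$ and}
\begin{equation}\label{morse}
i_{B_{y_k}}(T_k)<k\le\ib_{B_{y_k}}(T_k).
\end{equation}

{\bf Proof.} {\it Step 1. The dual functional.} By Fourier sine and cosine
expansion, $L^2([0,1],\R^{2n})$ is the orthogonal sum of the spaces
$E_j=\{e^{j\pi tJ}a\mid a\in L_0\}$, $j\in\Z$. Let $E=E_0^\perp$, and let $K$ be the
compact self-adjoint operator on $E$ which equals $1/(j\pi)$ on $E_j$. Thus $Ku$ is
the unique $y\in E\cap W^{1,2}$ with $\dot y=Ju$ and $y(0),y(1)\in L_0$. Put
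$$\Phi_T(u)=\frac1T\int_0^1G(u)\,dt-\frac12(Ku,u),\qquad T>0,\ u\in E .$$
This is a $C^1$ function of $(T,u)$, and $\Phi_T(\lambda u)=\lambda^2\Phi_T(u)$ for
$\lambda\in\R$.

A point $u$ is critical for $\Phi_T$ exactly when $y=G'(u)$ lies in $TKu+L_0$, that
is, when $\dot y=TJH'(y)$ and $y(0),y(1)\in L_0$. So the nonzero critical points are
the positive multiples of the functions $H'(x(Tt))$, where $(T,x)$ is a chord. They
are continuous and nowhere zero. At such a point $u$ consider the form
$$S(\xi)=\frac1T\int_0^1\<G''(u)\xi,\xi\>\,dt-(K\xi,\xi),\qquad \xi\in E .$$
The substitution $\xi(t)=-TJ\dot z(Tt)$ identifies the complexification of $E$ with
$Y_T/L$, and turns $S(\xi)$ into $Q_T(z)$ for $B=B_x$. Hence
\begin{equation}\label{same}
m^-(S)=i_{B_x}(T),\qquad m^-(S)+m^0(S)=\ib_{B_x}(T).
\end{equation}

{\it Step 2. Reduction to a projective space.} Choose $T_0>R\pi/\kappa$, so that
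$\Phi_{T_0}<0$ on $(E_1\oplus\dots\oplus E_R)\setminus\{0\}$. Then choose an
integer $d\ge R$ with $\delta:=\kappa/T_0-1/(d\pi)>0$. Let
$F=E_1\oplus\dots\oplus E_d$, let $W$ be its orthogonal complement in $E$, and let
$\Pi$ be the orthogonal projection of $L^2$ onto $W$.

For $T\le T_0$ and $v\in F$, the function $w\mapsto\Phi_T(v+w)$ on $W$ has gradient
$$g(T,v,w)=T^{-1}\Pi G'(v+w)-Kw,$$
which is strongly monotone in $w$ with constant $\delta$. So this function has a
unique critical point $w(T,v)$, its minimizer. The minimizer is continuous in
$(T,v)$, because
$$\delta\,\|w(T',v')-w(T,v)\|\le\|g(T',v',w(T,v))\| .$$
Let $\phi(T,v)=\Phi_T(v+w(T,v))$. An increment of $\phi$ lies between the two
increments of $\Phi$ obtained by freezing $w$ at the old and at the new minimizer.
Hence $\phi$ is $C^1$, and with $u=v+w(T,v)$,
\begin{equation}\label{der}
\partial_v\phi=\Phi_T'(u)|_F,\qquad
\partial_T\phi=-T^{-2}\int_0^1G(u)\,dt .
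\end{equation}
Moreover $\phi(T,\lambda v)=\lambda^2\phi(T,v)$ for $\lambda\in\R$. For $v\ne0$ we
have $\partial_T\phi<0$, and $\phi(T,v)>0$ when $T<\kappa\pi$.

The open set $U=\{[v]\in\PP(F)\mid\phi(T_0,v)<0\}$ contains
$\PP(E_1\oplus\dots\oplus E_R)$. By the implicit function theorem, the equation
\begin{equation}\label{implicit}
\phi(f([v]),v)=0
\end{equation}
defines a $C^1$ function $f:U\to(0,T_0)$. For $0<c<T_0$, the sublevel set
$f^c=\{[v]\in\PP(F)\mid\phi(c,v)\le0\}$ is compact. If $[v]$ is a critical point of
$f$ with value $T$, then $\partial_v\phi(T,v)=0$. So $u=v+w(T,v)$ is critical for
$\Phi_T$ and comes from a chord $(T,x)$, which in turn determines $[v]$. By
(\ref{real}) there are only finitely many chords with $T<T_0$. Hence $f$ has
finitely many critical points.

\smallskip
{\it Step 3. The Hessian of $f$.} Let $[v]$, $T$, $u$ and $x$ be as in the last
paragraph, and give $W_c=W\cap C^0$ the supremum norm. The range of $I-\Pi$ is a
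finite-dimensional space of smooth functions, and $u$ is continuous and nowhere
zero. So $g$ is $C^1$ near $(T,v,w(T,v))$ as a map from $\R\times F\times W_c$ to
$W_c$. Its derivative in $w$ is
$$\xi\mapsto T^{-1}\Pi G''(u)\xi-K\xi .$$
This operator is bijective on $W$, since it represents $S|_W$ and
$S(\xi)\ge\delta\|\xi\|^2$ on $W$. If the image of $\xi\in W$ is continuous, then so
is $G''(u)\xi$, and hence so is $\xi$. The operator is therefore bijective on $W_c$
too. By the implicit function theorem and the uniqueness in Step 2, $w$ is a $C^1$
map into $W_c$ near $(T,v)$. By (\ref{der}), $\phi$ is $C^2$ near $(T,v)$, and so
$f$ is $C^2$ near $[v]$.

Differentiating $g(T,v,w(T,v))=0$ in $v$ shows that the vectors
$\eta+\partial_vw\,\eta$, $\eta\in F$, form an $S$-orthogonal complement of $W$ in
$E$. Differentiating (\ref{der}) then gives
$\partial_v^2\phi(\eta,\eta)=S(\eta+\partial_vw\,\eta)$. As $S$ is positive definite
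on $W$, the forms $\partial_v^2\phi$ and $S$ have the same index and nullity. By
(\ref{implicit}), the Hessian of $v\mapsto f([v])$ at the critical point is
$\partial_v^2\phi/|\partial_T\phi|$. Passing to $\PP(F)$ removes the null direction
$\R v$, so (\ref{same}) yields
$$m^-(f,[v])=i_{B_x}(T),\qquad m^-(f,[v])+m^0(f,[v])=\ib_{B_x}(T)-1 .$$
Lemma 3.1 now gives the required chords. \hb

{\bf Proof of Theorem 1.1.} The inequality $n\ge\left[\frac{n+1}2\right]+1$ is
clear for $n\ge2$. We may assume that $\Jb$ is finite, and then it is nonempty by
Lemma 3.2. The map $x\mapsto-x$ permutes the brake orbits. Suppose that there are
$p$ symmetric ones and $q$ pairs of asymmetric ones, so that $^\#\Jb=p+2q$. List the
symmetric orbits and one orbit from each pair as $(\tau_j,x_j)$, $1\le j\le p+q$,
where $\tau_j$ is the minimal period. Put $B_j=B_{x_j}$.

If $x_j$ is symmetric, then $-x_j(0)$ is a point of $x_j(\R)\cap L_0$ other than
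$x_j(0)$. By (\ref{real}) it equals $x_j(\tau_j/2)$, so $x_j(t+\tau_j/2)=-x_j(t)$
for all $t$. Since $H''$ is even, we have $B_j\in\mathcal B_{P_j}$ with
$$P_j=\tau_j/2\ \text{ if $x_j$ is symmetric},\qquad
P_j=\tau_j\ \text{ otherwise}.$$
Take $R$ and $m_j$ from Theorem 3.1, and then the chords $(T_k,y_k)$ from Lemma 3.2.

Let $R-n<k\le R$. For some $j$, the orbit $y_k$ is $\pm x_j$ or
$\pm x_j(\cdot+\tau_j/2)$, and $T_k\in\frac{\tau_j}2\N$. In every case $B=B_{y_k}$ is
$B_j$ or $B_j(\cdot+P_j/2)$. By (\ref{jump}) and (\ref{morse}),
$$\ib_B((m_j-1)P_j)\le R-n<\ib_B(T_k),\qquad
i_B(T_k)<R\le i_B((m_j+\tfrac12)P_j).$$
Both indices are nondecreasing, so
$$(m_j-1)P_j<T_k<(m_j+\tfrac12)P_j .$$
If $x_j$ is symmetric, then $T_k\in P_j\N$, and so $T_k=m_jP_j$. Otherwise
$T_k\in\frac12P_j\N$, and so $T_k$ is $(m_j-\frac12)P_j$ or $m_jP_j$. Thus the $n$
distinct numbers $T_{R-n+1},\dots,T_R$ lie in a set with at most $p+2q$ elements.
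Hence $^\#\Jb\ge n$. \hb

{\bf Proof of Corollary 1.1.} Let $H_0(p,q)=\frac12|p|^2+V(q)$. The image of a
brake orbit in the well meets $\{V=h\}$ exactly in its rest points, and these
determine the orbit. So it suffices to find $n$ brake orbits on the compact convex
hypersurface $\Sg_0=H_0^{-1}(h)$. If $V''(0)>0$, then $\Sg_0\in\Hc$ and Theorem 1.1
applies.

If $V''(0)$ is singular, the curvature of $\Sg_0$ vanishes along $q=0$, and we first
change coordinates. Fix a closed ball $D$ about the origin containing $\Sg_0$ in its
interior. For small $\var>0$ put
$$\psi(q)=(1-\var|q|^2)q,\qquad \Psi(p,q)=(\psi'(q)^{-1}p,\ \psi(q)).$$
Since $\psi'$ is symmetric, $\Psi$ is a symplectic embedding of $D$. It commutes
with $\pm N$ and tends smoothly to the identity as $\var\to0$. In $C^2(D)$ we have
$$H_\var:=H_0\circ\Psi=\tfrac12|p|^2+\var\big(|p|^2|q|^2+2\<p,q\>^2\big)
+V(\psi(q))+O(\var^2).$$
As $V''\ge0$ and $\psi''=O(\var|q|)$, the Hessian of $H_\var$ in a direction
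$(\xi,\eta)$ is at least
$$|\xi|^2+2\var|p|^2|\eta|^2-C\var(|q|+\var)(|\xi|^2+|\eta|^2),$$
with $C$ independent of $\var$. Fix a small $r>0$ with $Cr<h$, and let $\var$ be
sufficiently small. At points of $\Sg_\var=\Psi^{-1}(\Sg_0)$ with $|q|\le r$ we have
$|p|^2\ge h$, so $H_\var''>0$ there. At points with $|q|\ge r$ the same holds,
because $H_\var\to H_0$ in $C^2$. Thus the star-shaped hypersurface $\Sg_\var$ has
positive definite second fundamental form, and it belongs to $\Hc$. The map $\Psi$
carries its brake orbits to those of $\Sg_0$, and Theorem 1.1 completes the
proof. \hb

{\bf Proof of Theorem 1.2.} We use the second reflection $-N$, as in \cite{ZL}. By
Theorem 1.1, each of the $n$ curves $\Gamma\in\tilde{\mathcal J}(\Sg)$ is the image
of a brake orbit, so $N\Gamma=\Gamma$. The hypersurface $J\Sg$ also belongs to
$\Hc$, and its closed characteristics are the $n$ curves $J\Gamma$. Theorem 1.1
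applied to $J\Sg$ gives $NJ\Gamma=J\Gamma$, that is, $-N\Gamma=\Gamma$. Hence
$-\Gamma=\Gamma$. \hb

\noindent Statement numbers quoted from \cite{LiZ1,LiZ2,ZL} refer to the arXiv
versions.

\end{document}
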